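# Deterministic identification over Gaussian channels to within three bits per channel use

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N^*$ be the largest size of a deterministic identification code of length $n$ for the Gaussian channel. Galaxy codes gave $\ln N^*\ge(\frac38-o(1))\,n\ln n$, and the optimal coefficient is now known to be $\frac12$. We prove that $\ln N^*=\frac n2\ln n+O(n)$ for fixed error probabilities, and we determine $\ln N^*$ up to $O(n)$ for every rate of decay of the errors. When the errors vanish subexponentially, our bounds differ by less than three bits per channel use. Our upper bound is exponentially smaller than any bound obtainable from the minimum distance alone. The coding method also gives the deterministic identification capacity of every memoryless channel with finite output alphabet.

## 1. Introduction

### 1.1 The problem

The Gaussian channel maps an input $u\in\mathbb R^n$ with $|u|^2\le nP$ to $u+Z$, where $Z\sim\mathcal N(0,I_n)$ and $|\cdot|$ is the Euclidean norm. The constant $P>0$ is fixed. For noise variance $\sigma^2$, replace $P$ by $P/\sigma^2$ throughout.

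A *deterministic identification (DI) code* with errors $(\lambda_1,\lambda_2)$ is a set $U$ of inputs, together with Borel sets $D_u$, such that
$$
\Pr(u+Z\notin D_u)\le\lambda_1,\qquad \Pr(v+Z\in D_u)\le\lambda_2\qquad(u,v\in U,\ v\ne u).
$$
We always assume $\lambda_1,\lambda_2>0$ and $\lambda_1+\lambda_2<1$. Let $N^*=N^*(n,\lambda_1,\lambda_2)$ be the largest size of such a code. The DI capacity $C_{\rm DI}$ is the infimum over $\lambda_1,\lambda_2$ of $\liminf_n \ln N^*/(n\ln n)$.

Let $\Phi$ be the standard normal distribution function, and put
$$
z_i=\Phi^{-1}(1-\lambda_i),\qquad d=z_1+z_2>0 .
$$
By the Neyman–Pearson lemma, two inputs can be distinguished with errors $(\lambda_1,\lambda_2)$ exactly when their distance is at least $d$. So a DI code is $d$-separated, and comparing volumes gives
$$
N^*\le\bigl(1+2\sqrt{nP}/d\bigr)^n. \tag{1}
$$

### 1.2 Previous results

Salariseddigh, Pereg, Boche and Deppe [2] proved $\frac14\le C_{\rm DI}\le1$. Vorobyev, Deppe and Boche [3] lowered the upper bound to $\frac12$, and [4] gives converse bounds for decaying errors. These converses are packing arguments of the type (1).

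Boche, Deppe, Mahmoodi and Omidi [1] introduced galaxy codes and proved $C_{\rm DI}\ge\frac38$. Colomer, Deppe, Boche and Winter [5] then proved $C_{\rm DI}=\frac12$, and matched the rate–reliability converse to first order. As presented in [6], their construction with a fixed number $L$ of layers and a fixed $\delta>0$ gives
$$
\ln N\ge\tfrac12(1-\delta)(1-2^{-L})\,n\ln n-O(n\ln\ln n).
$$
Huffmann and Boche [7] use lattices to obtain capacity results for more general Gaussian noise and power constraints. (I have seen only excerpts of [7].) To my knowledge, neither a lower bound $\frac n2\ln n-O(n)$ nor a converse going beyond the packing number was known.

For channels with finite output, the capacity lies between one quarter and one half of a Minkowski dimension [8]. The upper value is attained for the Bernoulli channel and related one-dimensional channels [6], and in some special cases in [8].

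### 1.3 New results

**Theorem 1.** Let $\lambda_1,\lambda_2\in(0,\frac12)$, possibly depending on $n$.

**(a)** With an implied constant depending only on $P$,
$$
\ln N^*\ \ge\ n\ln\frac{\sqrt{nP}}{18.5\,(d+2)}-O(\ln^2 n).
$$

**(b)** If $\liminf d>0$ and $d=o(\sqrt n)$, then
$$
\ln N^*\ \le\ n\ln\frac{\sqrt{nP}}{\sqrt{2e}\;d}+o(n).
$$

The input ball contains a $d$-separated set of at least $(\sqrt{nP}/d)^n$ points. Part (b) says that every DI code is smaller than this by a factor of at least $(2e)^{n/2-o(n)}$. Hence (b) cannot follow from pairwise distinguishability, whatever sphere-packing bound is used.

**Corollary 2.**

1. For all fixed $\lambda_1,\lambda_2$, we have $\ln N^*=\frac n2\ln n+O(n)$.
2. Uniformly over all $\lambda_1,\lambda_2\in(0,\frac14]$,
$$
\ln N^*=\frac n2\ln\Bigl(1+\frac{nP}{\ln(1/(\lambda_1\lambda_2))}\Bigr)+O(n).
$$
3. If $\lambda_i\to0$ and $\ln(1/\lambda_i)=o(n)$ for $i=1,2$, then for large $n$
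$$
\frac12\log_2\frac{nP}{2e\,d^2}-3\ \le\ \frac{\log_2N^*}{n}\ \le\ \frac12\log_2\frac{nP}{2e\,d^2}+o(1).
$$

*Proof.* Item 1 follows from (1) and Theorem 1(a), after decreasing the errors if necessary.

For item 2, the ratio $z_i^2/\ln(1/\lambda_i)$ is bounded above and below by positive constants on $(0,\frac14]$. So $d^2$ and $(d+2)^2$ are both within constant factors of $\ln(1/(\lambda_1\lambda_2))$. Now use (1), Theorem 1(a) and $N^*\ge1$.

In item 3 we have $d\to\infty$ and $d=o(\sqrt n)$. Apply Theorem 1 and note that $18.5<8\sqrt{2e}$. ∎

Next let $W$ be a memoryless channel with arbitrary input set and finite output alphabet $\mathcal Y$. Define $N_W^*$ in the same way, without a power constraint. Put
$$
S=\bigl\{(\sqrt{W(y|x)})_{y\in\mathcal Y}:x\text{ an input}\bigr\}.
$$
Let $M(\delta)$ be the largest size of a subset of $S$ with pairwise $\ell_\infty$-distances at least $\delta$. The lower Minkowski dimension of $S$ is $\underline{\dim}\,S=\liminf_{\delta\to0}\ln M(\delta)/\ln(1/\delta)$.

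**Theorem 3.** For all fixed $\lambda_1,\lambda_2$,
$$
\ln N_W^*=n\ln M(n^{-1/2})+O(n\ln\ln n).
$$
In particular, $C_{\rm DI}(W)=\frac12\,\underline{\dim}\,S$.

This closes the gap in [8] for all such channels.

### 1.4 Methods and credit

Our decoder makes one radial linear test at each scale, an idea from [1, 5]. Those papers build the codebook layer by layer. We instead start from an arbitrary packing and delete points, with losses that are summable over the scales. The deletion uses random ball partitions [9, 10]. Keeping only the points that are well inside their cell at every scale is an idea of Mendel and Naor [11].

The converse uses the fact that $D_u$ must reject every *mixture* of the other codewords. We take the mixture from the posterior distribution in an auxiliary Gaussian channel. The way we control this posterior is related to the stochastic localization arguments in [14, 15].

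## 2. Thinning a packing

**Lemma 4.** Let $k\ge2$, let $A\subset\mathbb R^k$ be finite, and let $0<t\le s$. There are a subset $A'\subseteq A$ and unit vectors $a_u$, $u\in A'$, such that
$$
|A'|\ge\Bigl(\frac t{5s}\Bigr)^2\Bigl(1+\frac{4.04\,t}{s}\Bigr)^{-k}|A|,
$$
and $\langle a_u,v-u\rangle\ge t$ whenever $u,v\in A'$ and $s\le|u-v|\le2s$.

*Proof.* Put $\ell=s^2/101$ and $R=(s^2-\ell)/(2t)$. Then
$$
2s/R=4.04\,t/s,\qquad \ell/R^2=0.0404\,(t/s)^2<1 .
$$
Draw an infinite sequence of independent uniform points from a ball containing all the closed balls $B(u,R+2s)$, $u\in A$. Let $c_u$ be the first point of the sequence that lies in $B(u,R+2s)$. It exists almost surely and is uniform in that ball. Keep $u$ if
$$
R^2-\ell\le|c_u-u|^2\le R^2 .
$$
Since $k\ge2$, this event has probability
$$
\Bigl(\frac R{R+2s}\Bigr)^k\Bigl(1-\bigl(1-\ell/R^2\bigr)^{k/2}\Bigr)\ \ge\ \Bigl(1+\frac{2s}R\Bigr)^{-k}\frac{\ell}{R^2}.
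$$
So for some outcome the set $A'$ of kept points has the stated size. For $u\in A'$ put $a_u=(c_u-u)/|c_u-u|$.

Let $u,v\in A'$ with $s\le|u-v|\le2s$. Then $c_u\in B(v,R+2s)$ and $c_v\in B(u,R+2s)$. Each of $c_u,c_v$ therefore occurs no later in the sequence than the other, so $c_u=c_v=:c$. Consequently
$$
2\langle c-u,v-u\rangle=|v-u|^2+|c-u|^2-|c-v|^2\ge s^2-\ell=2Rt .
$$
Divide by $2|c-u|$, which is positive and at most $2R$. ∎

**Proposition 5.** Let $k\ge2$ and $J\ge1$. Let $A\subset\mathbb R^k$ be finite, with all distances between distinct points in $[s,2^Js]$. For $0\le j<J$ put $s_j=2^js$, and let $0<t_j\le s_j$. Then there are a subset $U\subseteq A$ and unit vectors $a_{u,j}$ such that
$$
|U|\ge|A|\prod_{j=0}^{J-1}\Bigl(\frac{t_j}{5s_j}\Bigr)^2\Bigl(1+\frac{4.04\,t_j}{s_j}\Bigr)^{-k}, \tag{2}
$$
and for all distinct $u,v\in U$ there is a $j$ with $\langle a_{u,j},v-u\rangle\ge t_j$.

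*Proof.* Apply Lemma 4 successively with $(s_j,t_j)$ for $j=0,\dots,J-1$. Its separation property passes to subsets, and every distance lies in some interval $[s_j,2s_j]$. ∎

## 3. Proof of Theorem 1(a)

**The code.** Put
$$
\Delta=d+2,\qquad s=6.06\,\Delta,\qquad b_j=\sqrt{2(j+1)\ln2},\qquad t_j=d+b_j .
$$
From $b_j\le1+b_j^2/4$ we get
$$
1\le b_j\le1.35+0.35j. \tag{3}
$$
In particular $\Delta/2\le t_j\le2^j\Delta$.

Let $A$ be a maximal $s$-separated subset of $B(0,\sqrt{nP})$. The balls of radius $s$ around its points cover $B(0,\sqrt{nP})$, so $|A|\ge(\sqrt{nP}/s)^n$. Apply Proposition 5 with $k=n\ge2$ and $J=\max\{1,\lceil\log_2\sqrt{nP}\rceil\}$. For $u$ in the resulting set $U$, define
$$
D_u=\{y:\ \langle a_{u,j},y-u\rangle\le z_1+b_j\ \text{ for all }0\le j<J\}.
$$

**The errors.** For $z,b\ge0$, shifting the variable in the Gaussian integral gives $\Phi(-z-b)\le e^{-b^2/2}\Phi(-z)$. Hence
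$$
\Pr(u+Z\notin D_u)\le\sum_j\Phi(-z_1-b_j)\le\lambda_1\sum_{j\ge0}2^{-j-1}=\lambda_1 .
$$
For $v\in U\setminus\{u\}$, choose $j$ with $\langle a_{u,j},v-u\rangle\ge t_j$. Then
$$
\Pr(v+Z\in D_u)\le\Phi(z_1+b_j-t_j)=\Phi(-z_2)=\lambda_2 .
$$

**The size.** We have $t_j/(5s_j)\ge2^{-j-6}$, so the squared factors in (2) have product at least $2^{-J(J+11)}$.

For the other factors, put $x_j=\frac23\,2^{-j}$ and $w_j=x_j/(1+x_j)$. Then
$$
1+\frac{4.04\,t_j}{s_j}=1+\frac{x_jt_j}{\Delta}=(1+x_j)\Bigl(1+\frac{w_j(b_j-2)}\Delta\Bigr)\le(1+x_j)\,e^{w_j(b_j-2)/\Delta}.
$$
By (3),
$$
\sum_{j\ge0}w_j(b_j-2)\le0.35\sum_{j\ge0}jx_j-0.65\,(w_0+w_1+w_2)=0.35\cdot\tfrac43-0.65\bigl(\tfrac25+\tfrac14+\tfrac17\bigr)<0 .
$$
Therefore
$$
\prod_{j\ge0}\Bigl(1+\frac{4.04\,t_j}{s_j}\Bigr)\le\prod_{j\ge0}(1+x_j)\le\frac53\cdot\frac43\cdot\frac76\cdot\frac{13}{12}\cdot\frac{25}{24}\cdot e^{1/24}<3.051 .
$$
The product over $j<J$ is smaller still. Since $6.06\cdot3.051<18.5$, we obtain
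$$
N^*\ \ge\ 2^{-J(J+11)}\Bigl(\frac{\sqrt{nP}}{18.5\,(d+2)}\Bigr)^n .
$$
As $J=O(\ln n)$, this proves (a). ∎

## 4. Proof of Theorem 1(b)

### 4.1 Standard facts

**(F1)** Let $\beta>0$, and suppose that neither $D\subset\mathbb R^n$ nor its complement has Lebesgue measure zero. Then $x\mapsto\beta\,\Phi^{-1}(\Pr(x+\beta Z\in D))$ is 1-Lipschitz.

Indeed, by the Neyman–Pearson lemma, a set of probability $p$ under $\mathcal N(x,\beta^2I)$ has probability at most $\Phi(\Phi^{-1}(p)+|x-x'|/\beta)$ under $\mathcal N(x',\beta^2I)$. The same fact underlies randomized smoothing [16].

**(F2)** (Gaussian Poincaré inequality.) If $f$ is 1-Lipschitz, then $\operatorname{Var}f(x+\eta Z)\le\eta^2$.

**(F3)** (A consequence of Talagrand's transportation inequality [13].) If $f$ is 1-Lipschitz and $\nu$ is a probability measure with finite second moment, then
$$
\Bigl|\int f\,d\nu-\mathbb Ef(x+\eta Z)\Bigr|^2\le2\eta^2\,\mathrm{KL}\bigl(\nu\,\|\,\mathcal N(x,\eta^2I)\bigr).
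$$

**(F4)** (The I-MMSE identity [12].) Let $X$ have finite second moment and be independent of $Z$. Then
$$
\frac{\partial}{\partial\gamma}I(X;\sqrt\gamma X+Z)=\tfrac12\,\mathbb E\bigl|X-\mathbb E[X\mid\sqrt\gamma X+Z]\bigr|^2,
$$
and the right side is nonincreasing in $\gamma$.

### 4.2 From decoding sets to Lipschitz functions

For each large $n$, take a code $U$ of size $N^*$. This size is finite by (1), and at least 2 by part (a). Rescale by putting
$$
\mathcal C=U/d,\qquad r=\sqrt{nP}/d .
$$
Then $\mathcal C$ is a 1-separated subset of $B(0,r)$, and $r\to\infty$.

Put $\alpha=(d/\sqrt n)^{1/2}$ and $\eta=\alpha/d$. The hypotheses on $d$ give
$$
\alpha\to0,\qquad\eta\to0,\qquad\eta\sqrt n=1/\alpha\to\infty. \tag{4}
$$
For a function $f$ write $\bar f(x)=\mathbb Ef(x+\eta Z)$. If $f$ is 1-Lipschitz, then so is $\bar f$.

**Lemma 6.** There are positive numbers $\varepsilon_n\to0$ and 1-Lipschitz functions $f_u$, $u\in\mathcal C$, such that
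$$
\bar f_u(u)-\bar f_u(v)\ge1-\varepsilon_n\qquad\text{for all distinct }u,v\in\mathcal C .
$$

*Proof.* Take $n$ so large that $\alpha<\frac12$, and put $\beta=\sqrt{1-\alpha^2}$. For $u\in U$ define
$$
F_u(x)=\beta\,\Phi^{-1}\bigl(\Pr(x+\beta Z\in D_u)\bigr),\qquad g_u(x)=\mathbb EF_u(x+\alpha Z).
$$
The error conditions show that (F1) applies, so $F_u$ is 1-Lipschitz. Splitting the noise into two independent parts gives
$$
\Pr(x+Z\in D_u)=\mathbb E\,\Phi\bigl(F_u(x+\alpha Z)/\beta\bigr).
$$
By (F2) and Chebyshev's inequality, $|F_u(x+\alpha Z)-g_u(x)|\le\sqrt\alpha$ with probability at least $1-\alpha$. For $v\in U\setminus\{u\}$, the two error conditions therefore imply
$$
(1-\alpha)\,\Phi\Bigl(\frac{g_u(v)-\sqrt\alpha}\beta\Bigr)\le\Phi(-z_2),\qquad
(1-\alpha)\,\Phi\Bigl(\frac{-g_u(u)-\sqrt\alpha}\beta\Bigr)\le\Phi(-z_1).
$$
Define $\zeta>0$ by $2\Phi(\zeta)=1/(1-\alpha)$, so that $\zeta\to0$. Since $\Phi$ is log-concave, for $z\ge0$ we have
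$$
\frac{\Phi(-z+\zeta)}{\Phi(-z)}\ge\frac{\Phi(\zeta)}{\Phi(0)}=\frac1{1-\alpha}.
$$
It follows that $g_u(v)\le-\beta z_2+\zeta+\sqrt\alpha$ and $-g_u(u)\le-\beta z_1+\zeta+\sqrt\alpha$. Hence
$$
g_u(u)-g_u(v)\ge\beta d-2\zeta-2\sqrt\alpha=(1-o(1))\,d,
$$
where we used $\liminf d>0$. Finally put $f_{u/d}(x)=F_u(d\cdot x)/d$. This function is 1-Lipschitz, and $\bar f_{u/d}(x)=g_u(d\cdot x)/d$. ∎

### 4.3 A bound on the estimation error

Let $X$ be uniform on $\mathcal C$. For $\tau>0$ let $Y_\tau=X+G_\tau$, where $G_\tau\sim\mathcal N(0,\frac1{n\tau}I_n)$ is independent of $X$. Put
$$
\mathcal I_n(\tau)=I(X;Y_\tau),\qquad m_n(\tau)=\mathbb E\bigl|X-\mathbb E[X\mid Y_\tau]\bigr|^2 .
$$
By (F4), $\mathcal I_n'=\frac n2m_n$ and $m_n$ is nonincreasing. Also $m_n(\tau)\le\mathbb E|G_\tau|^2=1/\tau$.

We must show that
$$
\Lambda:=\limsup_{n\to\infty}\Bigl(\frac2n\ln|\mathcal C|-\ln r^2\Bigr)\le-\ln(2e). \tag{5}
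$$
Pass to a subsequence realizing this limit superior. By Helly's selection theorem, we may pass to a further subsequence on which $m_n$ converges pointwise on $(0,\infty)$ to a nonincreasing function $m$. All limits in $n$ below are taken along this subsequence.

**Lemma 7.** If $m$ is continuous at $\tau$, then for every $\theta\in(\frac12,1)$,
$$
(2\theta-1)\,m(\tau)\le\max\{0,\ \theta^2/\tau-1\}.
$$

*Proof.* Write $Y=Y_\tau$ and $G=G_\tau$. Let $\pi_Y(v)=\Pr(X=v\mid Y)$, and put
$$
\hat X=\mathbb E[X\mid Y],\qquad V=\hat X-X,\qquad p=\pi_Y(X).
$$
We write $o_{\mathbb P}(1)$ for a random variable that tends to $0$ in probability.

*Step 1: the smoothed posterior is close to a single Gaussian.* Let $Y'=X+\eta Z$, with $Z$ independent of $(X,Y)$. Given $Y$, the law of $Y'$ is
$$
\nu_Y=\sum_v\pi_Y(v)\,\mathcal N(v,\eta^2I).
$$
Let $\mu_Y=\mathcal N(\hat X,\eta^2I)$, and define $\omega\ge0$ by $\omega^2=2\eta^2\,\mathrm{KL}(\nu_Y\|\mu_Y)$. We have the identity
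$$
\sum_v\pi_Y(v)\,\mathrm{KL}\bigl(\mathcal N(v,\eta^2I)\|\mu_Y\bigr)=\sum_v\pi_Y(v)\,\mathrm{KL}\bigl(\mathcal N(v,\eta^2I)\|\nu_Y\bigr)+\mathrm{KL}(\nu_Y\|\mu_Y).
$$
The divergence in the left-hand sum equals $|v-\hat X|^2/(2\eta^2)$. Averaging over $Y$ gives
$$
\mathbb E\omega^2=m_n(\tau)-2\eta^2I(X;Y'\mid Y).
$$
Put $\delta_n=1/(n\eta^2)$, which tends to $0$ by (4). The precision-weighted average of $Y$ and $Y'$ is a sufficient statistic for $X$, and it has the same joint law with $X$ as $Y_{\tau+\delta_n}$. Thus
$$
I(X;Y'\mid Y)=\mathcal I_n(\tau+\delta_n)-\mathcal I_n(\tau)\ge\frac{m_n(\tau+\delta_n)}{2\eta^2},
$$
and so $\mathbb E\omega^2\le m_n(\tau)-m_n(\tau+\delta_n)$. For each fixed $h>0$, the limit superior of the right side is at most $m(\tau)-m(\tau+h)$. By continuity of $m$ at $\tau$, we get $\mathbb E\omega^2\to0$.

By (F3), for every value of $Y$ and every 1-Lipschitz $f$,
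$$
\Bigl|\sum_v\pi_Y(v)\bar f(v)-\bar f(\hat X)\Bigr|\le\omega. \tag{6}
$$
Since (6) holds for all such $f$ simultaneously, we may let $f$ depend on $(X,Y)$. Taking $f=f_X$ and using Lemma 6 gives
$$
\bar f_X(X)-\bar f_X(\hat X)\ge(1-p)(1-\varepsilon_n)-\omega\ge1-p-o_{\mathbb P}(1). \tag{7}
$$
Next take $f(y)=|\langle a,y-\hat X\rangle|$, where $a$ is a unit vector with $\langle a,V\rangle=|V|$. Then $\bar f\ge0$ and $\bar f(\hat X)\le\eta$, while $\bar f(X)\ge|V|$ by Jensen's inequality. So (6) gives
$$
p\,|V|\le\omega+\eta=o_{\mathbb P}(1). \tag{8}
$$

*Step 2: moving by $\theta G$ hardly changes $\bar f_X$.* Condition on $X=u$. Then $\theta G\sim\mathcal N(0,\kappa^2I)$ with $\kappa^2\le1/(n\tau)$. By (F2), $\bar f_u(u+\theta G)$ has variance at most $1/(n\tau)$. Its mean is $\mathbb Ef_u(u+\sqrt{\eta^2+\kappa^2}\,Z)$, which differs from $\bar f_u(u)$ by at most
$$
\bigl(\sqrt{\eta^2+\kappa^2}-\eta\bigr)\,\mathbb E|Z|\le\frac{\kappa^2\sqrt n}{2\eta}\le\frac1{2\tau\eta\sqrt n}\to0 .
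$$
These bounds do not depend on $u$. Hence $\bar f_X(X+\theta G)=\bar f_X(X)+o_{\mathbb P}(1)$. Since $\bar f_X$ is 1-Lipschitz, (7) yields
$$
|V-\theta G|=|\hat X-(X+\theta G)|\ge1-p-o_{\mathbb P}(1). \tag{9}
$$

*Step 3: second moments.* By (8), $\min\{p,|V|\}=o_{\mathbb P}(1)$. Let $E$ be the event $\{p\le|V|\}$. On $E$ we use (9). On its complement we use $|V-\theta G|\ge\theta|G|-|V|$, together with $|G|=\tau^{-1/2}+o_{\mathbb P}(1)$. This gives
$$
|V-\theta G|\ge\mathbf 1_E+\frac\theta{\sqrt\tau}\,\mathbf 1_{E^c}-o_{\mathbb P}(1).
$$
The left side is nonnegative, and the two indicator terms are bounded. We may therefore truncate the error term and apply bounded convergence, obtaining
$$
\mathbb E|V-\theta G|^2\ge\Pr(E)+\frac{\theta^2}\tau\bigl(1-\Pr(E)\bigr)-o(1). \tag{10}
$$
On the other hand, $G=(Y-\hat X)+V$ and $\mathbb E[V\mid Y]=0$. Hence $\mathbb E\langle V,G\rangle=\mathbb E|V|^2=m_n(\tau)$, and
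$$
\mathbb E|V-\theta G|^2=\frac{\theta^2}\tau-(2\theta-1)\,m_n(\tau). \tag{11}
$$
Together, (10) and (11) give
$$
(2\theta-1)\,m_n(\tau)\le\Pr(E)\,(\theta^2/\tau-1)+o(1).
$$
Letting $n\to\infty$ proves the lemma. ∎

We now choose $\theta$. At a continuity point $\tau>\frac14$, take $\frac12<\theta<\min\{1,\sqrt\tau\}$. Lemma 7 gives $m(\tau)=0$. Continuity points are dense and $m$ is monotone, so
$$
m(\tau)=0\qquad\text{for all }\tau>\tfrac14. \tag{12}
$$
For $\tau<\frac14$, take $\theta=\theta(\tau)=\frac12(1+\sqrt{1-4\tau})$. Then $\tau=\theta(1-\theta)$ and $\theta^2/\tau-1=(2\theta-1)/(1-\theta)$. Hence
$$
m(\tau)\le\frac1{1-\theta(\tau)}\qquad\text{for almost every }\tau\in(0,\tfrac14). \tag{13}
$$

### 4.4 From estimation error to code size

We first show that $H(X\mid Y_1)=o(n)$. Let $K=\lfloor2\,|X-\mathbb E[X\mid Y_1]|\rfloor$. By (12),
$$
\mathbb EK\le2\sqrt{m_n(1)}\to0 .
$$
Given $Y_1$ and $K=k$, the point $X$ lies in a known open ball of radius $(k+1)/2$. Since $\mathcal C$ is 1-separated, this ball contains at most one point of $\mathcal C$ if $k=0$, and at most $(k+2)^n\le3^{kn}$ points if $k\ge1$. Comparing the law of $K$ with the distribution $(2^{-k-1})_{k\ge0}$ gives $H(K)\le(1+\mathbb EK)\ln2$. Therefore
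$$
H(X\mid Y_1)\le(1+\mathbb EK)\ln2+n\,\mathbb EK\,\ln3=o(n).
$$

Now fix $\tau_0\in(0,\frac14)$ and put $\theta_0=\theta(\tau_0)$. Shannon's capacity bound for the Gaussian channel gives $\mathcal I_n(\tau_0)\le\frac n2\ln(1+\tau_0r^2)$. Hence
$$
\ln|\mathcal C|=\mathcal I_n(1)+H(X\mid Y_1)\le\frac n2\ln(1+\tau_0r^2)+\frac n2\int_{\tau_0}^1m_n(\tau)\,d\tau+o(n).
$$
Use $r\to\infty$, dominated convergence, (12) and (13), and then substitute $\tau=\theta(1-\theta)$. This gives
$$
\begin{aligned}
\Lambda&\le\ln\tau_0+\int_{1/2}^{\theta_0}\frac{2\theta-1}{1-\theta}\,d\theta\\
&=\ln\bigl(\theta_0(1-\theta_0)\bigr)-\ln\bigl(2(1-\theta_0)\bigr)-(2\theta_0-1)\\
&=\ln(\theta_0/2)-(2\theta_0-1).
\end{aligned}
$$
As $\tau_0\to0$ we have $\theta_0\to1$, and the right side tends to $-\ln(2e)$. This proves (5), and with it Theorem 1(b). ∎

## 5. Proof of Theorem 3

Put $q=|\mathcal Y|$. The cubes of side $2\delta$ centred at the points of a maximal $\delta$-separated subset of $S$ cover $S$. Counting separated points in a cube gives
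$$
M(\delta)\le(1+1/\delta)^q,\qquad M(\delta)\le M(\delta')\le(1+2\delta/\delta')^qM(\delta)\quad(0<\delta'\le\delta). \tag{14}
$$

**Upper bound.** This is the covering argument of [8], included for completeness. For a small constant $c>0$, partition $S$ into at most $M(c/\sqrt n)$ cells of $\ell_\infty$-diameter at most $2c/\sqrt n$.

Suppose that two words have their letters in the same cell at every position. Their output distributions then have Bhattacharyya coefficient at least $(1-2qc^2/n)^n\ge1-2qc^2$. So their total variation distance is at most $2c\sqrt q$. If $2c\sqrt q<1-\lambda_1-\lambda_2$, the two words cannot both be codewords. By (14),
$$
\ln N_W^*\le n\ln M(c/\sqrt n)\le n\ln M(n^{-1/2})+O(n).
$$

**Lower bound.** For large $n$, put
$$
\lambda=\min\{\lambda_1,\lambda_2\},\qquad s=\sqrt{8/\lambda},\qquad h=\lceil n/\ln n\rceil,\qquad\delta=2s/\sqrt h .
$$
Choose $M(\delta)$ input letters whose points in $S$ are $\delta$-separated. For each chosen letter $x$ and each $y$, round $\max\{\sqrt{W(y|x)},\delta\}$ up to the nearest integer power of two. There are $O(\ln^qn)$ possible rounded vectors. Let $\mathcal A$ be a largest class of letters sharing one rounded vector $(\rho_y)_y$. Since $\delta\sqrt n=O(\sqrt{\ln n})$, (14) gives
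$$
\ln|\mathcal A|\ge\ln M(n^{-1/2})-O(\ln\ln n),\qquad\ln|\mathcal A|=O(\ln n). \tag{15}
$$

Define $T(y)=\mathbf e_y/\rho_y\in\mathbb R^q$, where $\mathbf e_y$ is the standard basis vector. Under an input $x\in\mathcal A$, the statistic $T$ has mean
$$
\varphi(x)=\bigl(W(y|x)/\rho_y\bigr)_y\in[0,1]^q .
$$
Its covariance matrix is at most its second-moment matrix $\operatorname{diag}(W(y|x)/\rho_y^2)$, which is at most the identity.

For distinct $x,x'\in\mathcal A$ there is a $y$ with $|\sqrt{W(y|x)}-\sqrt{W(y|x')}|\ge\delta$. The larger of these two roots is at least $\delta$, and hence exceeds $\rho_y/2$. Factoring the difference of squares gives $|\varphi(x)-\varphi(x')|\ge\delta/2$.

By greedy selection there are at least $2^{-n}|\mathcal A|^{n-h}$ words in $\mathcal A^n$ with pairwise Hamming distance at least $h$. Applying $\varphi$ to each letter maps them injectively to a set $A\subset\mathbb R^{qn}$. The distances between distinct points of $A$ lie in $[s,\sqrt{qn}]$.

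Apply Proposition 5 to $A$ with $t_j=(j+1)s$ and $J=O(\ln n)$. Since $\sum_jt_j/s_j\le4$ and $t_j/s_j\ge2^{-j}$, the resulting set $U$ satisfies $|U|\ge e^{-O(n)}|A|$. By (15),
$$
\ln|U|\ge n\ln M(n^{-1/2})-O(n\ln\ln n).
$$

Use the words corresponding to $U$ as codewords. The receiver forms $\mathbf T=(T(y_1),\dots,T(y_n))$, and accepts $u\in U$ if
$$
\langle a_{u,j},\mathbf T-u\rangle\le t_j/2\qquad\text{for all }j.
$$
If the word corresponding to $v\in U$ is sent, then $\mathbf T$ has mean $v$ and covariance at most the identity. By Chebyshev's inequality, the first error is at most
$$
\sum_{j\ge0}\frac4{t_j^2}\le\frac8{s^2}=\lambda .
$$
For $v\ne u$, the index $j$ supplied by Proposition 5 bounds the second error by $4/t_j^2\le\lambda$. This proves the asymptotic formula.

Finally, $M$ is monotone, so the limit inferior defining $\underline{\dim}\,S$ may be taken along $\delta=n^{-1/2}$. Dividing the formula by $n\ln n$ gives $C_{\rm DI}(W)=\frac12\,\underline{\dim}\,S$. ∎

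## 6. What remains open

For subexponentially vanishing errors, write $N^*=\bigl(\sqrt{nP}/(K_n\,d)\bigr)^n$. Theorem 1 shows that
$$
\sqrt{2e}\le\liminf K_n\le\limsup K_n\le18.5 .
$$
We do not prove that $K_n$ converges, and we do not claim that either constant is optimal.
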